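\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\intr}{\operatorname{int}}

\title{One greedy argument for fractional illumination\\ and the exponential rate in Hadwiger's covering problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gorodzha recently proved that the fractional illumination number of a convex body in $\R^d$ is at most $2^d$, with equality only for parallelotopes, and that the body can be covered by $2^d(d\log d+d\log\log d+O(d))$ smaller positive homothets. We give a short, elementary and self-contained proof of both theorems, including the equality case. A single greedy construction gives both bounds. The proof needs no energy minimization, covering measures, duality or nets, and it uses neither Straszewicz's theorem nor the Danzer--Gr\"unbaum theorem.
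\end{abstract}

\section{Introduction}

Let $K\subset\R^d$ be a convex body, that is, a compact convex set with nonempty interior. Let $H(K)$ be the least number of sets $z+\lambda K$, $0<\lambda<1$, that cover $K$, and let $H(d)=\sup_K H(K)$. Hadwiger's covering conjecture~\cite{Had} asserts that $H(d)=2^d$.

A direction $u\ne0$ \emph{illuminates} $x\in\partial K$ if $x+tu\in\intr K$ for some $t>0$. Nasz\'odi's \emph{fractional illumination number} $I^*(K)$ is the infimum of the total weight of a finite family of directions, with nonnegative weights, such that each boundary point is illuminated by directions of total weight at least one~\cite{Nas}. Both $H(K)$ and $I^*(K)$ are affine invariants. We give a new proof of the two main theorems of Gorodzha~\cite{Gor}.

\begin{theorem}\label{thm:frac}
Every convex body $K\subset\R^d$ satisfies $I^*(K)\le2^d$, with equality if and only if $K$ is a parallelotope.
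\end{theorem}

\begin{theorem}\label{thm:cover}
As $d\to\infty$, we have $H(d)\le2^d(d\log d+d\log\log d+O(d))$, with an absolute implicit constant. In particular, $H(d)=2^{d+O(\log d)}$.
\end{theorem}

\paragraph{Previous results.}
The classical bound is $H(d)=O(4^d\sqrt d\log d)$; see \cite{Rog,RZ}. It was improved by Huang, Slomka, Tkocz and Vritsiou~\cite{HSTV}, and then by Campos, van Hintum, Morris and Tiba~\cite{CHMT}, whose estimate gives $(4-\varepsilon)^d$ for large $d$ when combined with the slicing theorem of Klartag and Lehec~\cite{KL}. Nasz\'odi~\cite{Nas} proved $I^*(K)\le\binom{2d}{d}$ in general and $I^*(K)\le2^d$ for symmetric bodies. Artstein-Avidan and Slomka~\cite{AS} settled the equality case for symmetric bodies.

To our knowledge, Theorem~\ref{thm:cover} is the best general bound in high dimensions, and \cite{Gor} contains the only earlier proof of either theorem. That proof minimizes an overlap energy over the probability measures on $K$ and converts the minimizer into a covering measure by a variational inequality. Covering measures are then discretized in one way for Theorem~\ref{thm:frac}, and rounded on a finite net for Theorem~\ref{thm:cover}. For the equality case, the proof passes to a limit in the energy, locates the atoms of an extremal measure, applies Straszewicz's theorem, excludes any further mass, proves that the vertices are antipodal, and quotes the Danzer--Gr\"unbaum classification of antipodal sets with $2^d$ points.

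\paragraph{What is new.}
Our contribution is a simpler proof. It has three steps.
\begin{enumerate}
\item For \emph{every} weight function on $K$, some slightly smaller homothet captures a fraction nearly $2^{-d}$ of the weight. This is a direct computation, with nothing to minimize. The same computation gives a uniform gain if $K$ has more than $2^d$ extreme points.
\item Repeatedly choose such a homothet and multiply the weight on it by $q$. The choice $q=0$ gives Theorem~\ref{thm:cover}, and $q\to1$ gives the inequality in Theorem~\ref{thm:frac}.
\item Because of the gain, equality is possible only for a polytope with at most $2^d$ vertices. A short argument with one separating hyperplane shows that it is a parallelotope.
\end{enumerate}
The only tools are Fubini's theorem, hyperplane separation, and the fact that a convex body is the convex hull of its extreme points.

\paragraph{Sources of the ideas.}
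The key idea of using a second moment that is unchanged by reflecting the body is Gorodzha's. Without the gain, Lemma~\ref{lem:heavy} is a dual form of his covering estimate, proved directly. The gain replaces his analysis of atoms at exposed points. As in \cite{Gor}, we use Stein's symmetric subset~\cite{Stein}. Covering most of the volume and then enlarging the copies goes back to Rogers~\cite{Rog}. The reweighting is the multiplicative weights method~\cite{AHK}, applied to multiple coverings by Nasz\'odi and Polyanskii~\cite{NP}. In Lemma~\ref{lem:poly}, the packing by half-size copies is from Danzer and Gr\"unbaum~\cite{DG}, and the last paragraph is the usual vertex count for $2$-level polytopes~\cite{GPT}. Everything needed from these sources is proved below.

\paragraph{Normalization.}
Write $|A|$ for the volume of $A$, and scale $K$ so that $|K|=1$. The function $z\mapsto|K\cap(z-K)|$ has integral $1$ and vanishes outside $2K$, so it is at least $2^{-d}$ at some $z$. Move the origin to $z/2$. Then
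\[
 S=K\cap(-K)\quad\text{satisfies}\quad |S|\ge2^{-d}.
\]
Since $S$ is convex and symmetric, $0\in\intr S\subset\intr K$. We keep this normalization throughout.

\section{Some homothet is heavy}

\begin{lemma}\label{lem:heavy}
There is a constant $\gamma=\gamma(K)\ge0$, positive if $K$ has more than $2^d$ extreme points, with the following property. For every $0<\lambda<1$ and every integrable $w\ge0$ vanishing outside $K$, there is $z\in\R^d$ with
\[
 \int_{z+\lambda K}w\ \ge\ \bigl(2^{-d}(2\lambda^d-1)+\gamma\bigr)\int w .
\]
\end{lemma}

\begin{proof}
We may assume $\int w=1$. Put $T=\lambda K\subset K$ and
\[
 g(z)=\int_{z+T}w,\qquad f(z)=\int_{z-T}w .
\]
By Fubini's theorem, $\int g=\int f=\lambda^d$ and
\begin{align*}
 \int g^2&=\iint w(x)w(y)\,|(x-T)\cap(y-T)|\,dx\,dy\\
 &=\iint w(x)w(y)\,|(x+T)\cap(y+T)|\,dx\,dy=\int f^2,
\end{align*}
because the reflection $z\mapsto x+y-z$ exchanges the two intersections. The ratio $\int g^2/\int g$ is a weighted average of the values of $g$, and $\int g\le1$, so some $z$ satisfies $g(z)\ge\int g^2$. The function $f$ vanishes outside $2K$, a set of volume $2^d$. Hence
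\begin{equation}\label{eq:square}
 g(z)\ \ge\ \int f^2\ =\ 2^{-d}(2\lambda^d-1)+\int_{2K}(f-2^{-d})^2 .
\end{equation}
This proves the inequality with $\gamma=0$.

Now suppose that $K$ has $m=2^d+1$ distinct extreme points $v_1,\dots,v_m$. Fix disjoint open balls $B_i\ni v_i$ and put
\[
 E_i=2K\setminus\bigl((K\setminus B_i)+K\bigr).
\]
This set is relatively open in $2K$, and it contains $2v_i$ because $v_i$ is extreme. Thus $|E_i|>0$. For $y\in E_i$ we have $K\cap(y-K)\subset B_i$, so $f(y)\le\int_{B_i}w$. One of the $m$ balls has weight at most $1/m$, and $f\le1/m<2^{-d}$ on the corresponding $E_i$. The last integral in \eqref{eq:square} is therefore at least
\[
 \gamma=(2^{-d}-1/m)^2\min_i|E_i|>0,
\]
which depends on neither $w$ nor $\lambda$.
\end{proof}

\section{The greedy construction}

We use the convention $0^0=1$.

\begin{lemma}\label{lem:greedy}
Let $0<\delta<1/(6d)$, $0\le q<1$ and $n\ge1$, and put $p=2^{-d}(1-6d\delta)+\gamma$. There are translates $K_1,\dots,K_n$ of $(1-\delta)K$, not necessarily distinct, such that $k=\min_{x\in K}\#\{j:x\in K_j\}$ satisfies
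\begin{equation}\label{eq:main}
 q^k(\delta/2)^d\le e^{-(1-q)pn}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda=1-3\delta$, so that $2\lambda^d-1\ge1-6d\delta$ by Bernoulli's inequality. Start with the weight $w_0=\mathbf 1_K$. Given $w_{j-1}$, Lemma~\ref{lem:heavy} provides a set $T_j=z_j+\lambda K$ carrying at least a fraction $p$ of its integral. Obtain $w_j$ by multiplying $w_{j-1}$ by $q$ on $T_j$. Then $\int w_j\le(1-(1-q)p)\int w_{j-1}$, and so
\[
 \int w_n\le e^{-(1-q)pn}.
\]

Put $K_j=z_j/(1-\delta)+(1-\delta)K$, and choose $x\in K$ lying in exactly $k$ of these sets. The set $S_x=(1-\delta)x+\delta S$ lies in $K$ and has volume at least $(\delta/2)^d$. If $T_j$ meets $S_x$, then
\[
 (1-\delta)x-z_j\in\lambda K-\delta S\subset(1-2\delta)K\subset(1-\delta)^2K,
\]
so $x\in K_j$. Thus at most $k$ of the $T_j$ meet $S_x$. Hence $w_n\ge q^k$ on $S_x$, and $\int w_n\ge q^k(\delta/2)^d$.
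\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Take $q=0$. If $pn>d\log(2/\delta)$, then \eqref{eq:main} excludes $k=0$, so the $K_j$ cover $K$. For $d\ge2$, choose $\delta=1/(6d(1+\log d))$. Then $1/p\le2^d(1+1/\log d)$, and therefore
\begin{align*}
 H(K)&\le1+2^dd\Bigl(1+\frac1{\log d}\Bigr)\log\bigl(12d(1+\log d)\bigr)\\
 &=2^d\bigl(d\log d+d\log\log d+O(d)\bigr).
\end{align*}
Also $H(d)\ge2^d$, since a smaller homothet of a cube contains at most one of its vertices.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:frac}]
Take $0<q<1$. Then \eqref{eq:main} reads
\[
 k\log(1/q)\ge(1-q)pn-d\log(2/\delta),
\]
so $k\ge1$ for large $n$. Write $K_j=y_j+(1-\delta)K$. If $x\in\partial K\cap K_j$, then $x-y_j\in\intr K$, so $y_j\ne0$ and $-y_j$ illuminates $x$. Giving weight $1/k$ to $-y_j$, for each $j$ with $y_j\ne0$, shows that $I^*(K)\le n/k$. Letting $n\to\infty$ gives
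\[
 I^*(K)\le\frac{\log(1/q)}{1-q}\cdot\frac1p .
\]
Now let $q\to1$ and $\delta\to0$ to obtain
\begin{equation}\label{eq:frac}
 I^*(K)\le\frac1{2^{-d}+\gamma}.
\end{equation}
In particular, $I^*(K)\le2^d$.
\end{proof}

\section{The equality case}

A direction $u$ illuminates the vertex $\varepsilon$ of $[-1,1]^d$ only if $\varepsilon_iu_i<0$ for all $i$. So no direction illuminates two vertices, and total weight $2^d$ is needed. Hence $I^*(K)=2^d$ for parallelotopes.

If $K$ has more than $2^d$ extreme points, then $\gamma>0$ and \eqref{eq:frac} gives $I^*(K)<2^d$. Otherwise $K$ is a polytope with at most $2^d$ vertices, and the following lemma completes the proof of Theorem~\ref{thm:frac}.

\begin{lemma}\label{lem:poly}
If $K$ is a polytope with at most $2^d$ vertices and $I^*(K)=2^d$, then $K$ is a parallelotope.
\end{lemma}

\begin{proof}
Let $V$ be the vertex set. Directions that illuminate $V$ illuminate all of $\partial K$. Indeed, each $x\in\partial K$ can be written as $sv+(1-s)y$ with $v\in V$, $y\in K$ and $0<s\le1$, and then $v+tu\in\intr K$ implies $x+stu\in\intr K$. Each vertex is illuminated by some direction, and fewer than $2^d$ directions cannot illuminate $\partial K$. So $\#V=2^d$, and no direction illuminates two vertices.

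It follows that the $2^d$ bodies $P_v=(v+K)/2\subset K$, $v\in V$, have disjoint interiors: if $v+a=v'+a'$ with $a,a'\in\intr K$, then the direction $a'-v=a-v'$ illuminates both $v$ and $v'$. These bodies are closed and each has volume $2^{-d}$, so they cover $K$.

Let $F$ be a facet of $K$, and let $\ell$ be the affine function with $\ell=0$ on $F$ and $\ell(K)=[0,1]$. We claim that $\ell(V)\subset\{0,1\}$. Let $v\in V$ have $\ell(v)>0$. Choose $a$ in the relative interior of $F$ and put $b=(a+v)/2$. We have $\ell\ge\ell(v)/2$ on $P_v$, so the half-open segment $[a,b)$ misses $P_v$. It is therefore covered by the other bodies, and by closedness $b\in P_{v'}$ for some $v'\ne v$. A hyperplane separating $P_v$ from $P_{v'}$ supports $P_v$ at $b$, which is a relative interior point of the facet $(v+F)/2$. So this hyperplane is $\{\ell=\ell(v)/2\}$, and
\[
 \frac{\ell(v)}2\ \ge\ \max_{P_{v'}}\ell\ =\ \frac{\ell(v')+1}2\ \ge\ \frac12 .
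\]
Thus $\ell(v)=1$, as claimed.

Since $K$ is bounded, it has $d$ facets with linearly independent normals. Their functions $\ell_1,\dots,\ell_d$ are the coordinates of an invertible affine map. This map sends $V$ into $\{0,1\}^d$, and hence onto $\{0,1\}^d$ because $\#V=2^d$. It therefore sends $K$ onto $[0,1]^d$.
\end{proof}

\end{document}
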